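\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{\underline{Theorem}}
\newtheorem{proposition}{\underline{Proposition}}
\newtheorem{lemma}{\underline{Lemma}}
\newtheorem{remark}{\underline{Remark}}

\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathbf Q}
\newcommand{\pow}{\mathbf P}
\newcommand{\rr}{\mathbf r}
\newcommand{\qq}{\mathbf q}
\newcommand{\ww}{\mathbf w}
\newcommand{\mmu}{\bm\mu}
\newcommand{\rrho}{\bm\rho}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{A Short Proof of Hover-Fly-Hover Optimality for the UAV-Enabled Two-User Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unmanned aerial vehicle (UAV) serving as a base station shapes its channels by moving, so its capacity limits are determined by a trajectory optimization problem. For the two-user broadcast channel (BC) with finite UAV speed and flight duration, Wu, Xu, and Zhang showed that a hover-fly-hover (HFH) trajectory is optimal. Their proof rests on a case analysis of how the capacity boundaries at different UAV locations intersect. In this paper, we obtain the same theorem by a short direct construction. First, one supporting line selects two hovering locations. Next, a time window slides along the maximum-speed flight between them until the two rates have the required ratio. Finally, one chain of inequalities shows that no rate has been lost. The argument also proves that the optimum is attained. It applies without change to unequal noise powers, and it yields the corresponding result for time division multiple access (TDMA).
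\end{abstract}

\section{Introduction}
A base station carried by an unmanned aerial vehicle (UAV) can approach the ground users (GUs) that it serves. With several GUs, however, moving towards one usually means moving away from another, and the time spent in transit may be of little use to either. The trajectory and the transmission scheme must therefore be designed together, which leads to non-convex problems with infinitely many variables. Structural results that leave only a few trajectory parameters are thus of particular value.

For wireless power transfer to two receivers, trajectories that hover at and fly between two locations were studied in \cite{XZZ}. For the two-user broadcast channel (BC), Wu, Xu, and Zhang \cite[Theorem 2]{WXZ} showed that every Pareto boundary point of the capacity region is achieved by a hover-fly-hover (HFH) trajectory: the UAV waits at one location, moves to a second at full speed, and waits there. Their proof starts from an optimal trajectory and rearranges it into a unidirectional one. A perturbation argument then shows that the capacity region at each intermediate location lies in the convex hull of those at the two endpoints \cite[Proposition 3]{WXZ}. This inclusion is the difficult step. It requires three further lemmas \cite[Lemmas 5--7]{WXZ}, which show from the rate formulas that two fixed-location boundaries cross exactly once and then locate their common tangent.

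A different approach was developed for any number of GUs on a line, in \cite{HYXS} for power transfer and in \cite{LX} for the multiple access channel (MAC). There, a trajectory is split into a maximum-speed flight over its whole range and a speed-free remainder, which Lagrange duality places at the maximizers of a weighted sum. This gives a successive hover-and-fly structure. It does not directly give the HFH structure, because flights may remain before the first hover and after the last one, and deleting them changes the rate ratio. Indeed, \cite{LX} quotes the two-user HFH statement from \cite{WXZ}. More recently, an HFH result for integrated sensing and communication was presented in \cite{CCSWW}. Its brief argument relies on the same convex-hull inclusion as \cite{WXZ}, which is justified there by reference to a figure.

In this paper, we prove \cite[Theorem 2]{WXZ} without that inclusion and without invoking any result of the above works. Our contributions are the following.
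\begin{itemize}
\item First, we turn any feasible trajectory and any of its rate-pairs into an HFH trajectory achieving that rate-pair. The given trajectory need not be optimal or unidirectional, and no intersection of capacity boundaries is computed. The key is to take the weights from a supporting line of a \emph{speed-free} region. For these weights, a whole one-parameter family of HFH schemes has a large enough weighted sum rate, so the parameter remains available to set the rate ratio.
\item Next, we observe that the only hypothesis of this construction is preserved under limits. This proves that an optimal solution exists, which is implicitly assumed in \cite{WXZ}.
\item Last, as a by-product, we recover the optimal trajectory structure for time division multiple access (TDMA) \cite[Proposition 4]{WXZ}.
\end{itemize}

Several ingredients are borrowed. Convex hulls of fixed-location regions and the restriction to the segment between the GUs come from \cite{WXZ}. Hovering at weighted-sum maximizers appears in \cite{HYXS,LX}, and our inequality \eqref{eq:crossing} is a one-sided form of their trajectory decomposition. Sliding an interval until an average is balanced is a classical use of the intermediate value theorem, familiar from necklace splitting with two colors. To our knowledge, their combination into a proof of HFH optimality is new.

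Section II states the problem and some elementary properties of the rate regions. Section III presents the construction and the main theorem, Section IV treats TDMA, and Section V concludes.

\emph{Notations:} Rate-pairs and weights are vectors in $\mathbb R^2$, written in bold, with inner product $\mmu\cdot\rr$. The symbols $\succeq$ and $\succ$ denote weak and strict inequality in both components. $\mathrm{Conv}(\mathcal S)$ is the convex hull of $\mathcal S$, and $\langle f\rangle=\frac1T\int_0^Tf(t)\dd t$.

\section{System Model and Problem Formulation}
We adopt the model of \cite{WXZ}. GUs 1 and 2 are located at $x_1=-D/2$ and $x_2=D/2$. The UAV flies at altitude $H>0$, with horizontal position $x(t)$ for $t\in\T=[0,T]$, where $T>0$. Its trajectory $\Q=\{x(t)\}$ is feasible if it is $V$-Lipschitz, where $V>0$ is the maximum speed. Thus $|\dot x(t)|\le V$ almost everywhere. At position $x$, the channel gain of GU $k$ divided by the noise power is
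\begin{align}\label{eq:gain}
h_k(x)=\frac{\beta_0}{(x-x_k)^2+H^2},\qquad k\in\{1,2\},
\end{align}
with $\beta_0>0$. A power allocation $\pow$ consists of measurable $p_1(t),p_2(t)\ge0$ with $p_1(t)+p_2(t)\le\bar P$, where $\bar P>0$. Let
\begin{align*}
a=\log_2(1+p_1h_1(x)),\quad b=\log_2(1+p_2h_2(x)),\quad c=\log_2(1+p_1h_1(x)+p_2h_2(x)).
\end{align*}
In the dual MAC form \cite{TH,JVG} used in \cite{WXZ}, the rate-pairs achieved by $(\Q,\pow)$ are
\begin{align}\label{eq:region}
\C(\Q,\pow)=\big\{\rr\succeq\mathbf 0:\ r_1\le\langle a\rangle,\ r_2\le\langle b\rangle,\ r_1+r_2\le\langle c\rangle\big\},
\end{align}
where $a,b,c$ are evaluated along $(\Q,\pow)$. Raising $p_2$ only enlarges this set, so from now on $p_1=p$ and $p_2=\bar P-p$ with $p\in[0,\bar P]$.

The capacity region $\C(V,T,\bar P)$ is the union of the sets \eqref{eq:region} over all feasible $(\Q,\pow)$. For a rate profile $\alpha_1,\alpha_2\ge0$ with $\alpha_1+\alpha_2=1$, the problem of \cite{WXZ} is
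\begin{align*}
\text{(P1)}:\quad\max_{r,\,r_1,\,r_2}\ r\qquad\mathrm{s.t.}\quad r_k\ge\alpha_kr,\ k\in\{1,2\},\quad (r_1,r_2)\in\C(V,T,\bar P).
\end{align*}

\subsection{Weighted Sum-Rate Properties and HFH Trajectory}
Let $\C_{\rm MAC}(x,p)$ be the set \eqref{eq:region} for constant $x$ and $p$, and let $\C_f(x)=\bigcup_p\C_{\rm MAC}(x,p)$ be the fixed-location region. Since $\max\{a,b\}\le c\le a+b$, the set $\C_{\rm MAC}(x,p)$ is the usual, possibly degenerate, pentagon with vertices
\begin{align}\label{eq:vertices}
(0,0),\quad(a,0),\quad(a,c-a),\quad(c-b,b),\quad(0,b).
\end{align}
We call them $\ww_j(x,p)$, $1\le j\le5$. For $\mmu\in\mathbb R^2$, the largest weighted sum rate at $x$ is
\begin{align}\label{eq:phi}
\phi_{\mmu}(x)=\max_{\qq\in\C_f(x)}\mmu\cdot\qq=\max_{p,\,j}\ \mmu\cdot\ww_j(x,p).
\end{align}

\begin{lemma}\label{lem:basic}
The following properties hold.
\begin{enumerate}
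\item $\phi_{\mmu}$ is continuous, and a maximizing $(p,j)$ in \eqref{eq:phi} can be chosen as a Borel function of $x$.
\item If $\rrho(t)\in\C_{\rm MAC}(x(t),p(t))$ is measurable, then $\langle\rrho\rangle\in\C(\Q,\pow)$.
\item Every $\rr\in\C(\Q,\pow)$ satisfies
\begin{align}\label{eq:bound}
\mmu\cdot\rr\le\frac1T\int_0^T\phi_{\mmu}(x(t))\dd t,\qquad\forall\,\mmu\in\mathbb R^2.
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
1) In \eqref{eq:phi}, a continuous function is maximized over a fixed compact set. Hence $\phi_{\mmu}$ is continuous and limits of maximizers are maximizers. The smallest maximizing $p$ is therefore lower semicontinuous in $x$, and thus Borel. For this $p$, take the first maximizing $j$.

2) Average the inequalities defining $\C_{\rm MAC}(x(t),p(t))$.

3) The points \eqref{eq:vertices} are linear in $(a,b,c)$, so the vertices of the pentagon \eqref{eq:region} are the time averages of $\ww_j(x(t),p(t))$. They satisfy \eqref{eq:bound} by \eqref{eq:phi}, and so do their convex combinations.
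\end{proof}

A trajectory is called HFH \cite{WXZ} if
\begin{align}\label{eq:HFH}
x(t)=\begin{cases}
x_{\rm I},&0\le t\le t_{\rm I},\\
x_{\rm I}+V(t-t_{\rm I}),&t_{\rm I}<t<T-t_{\rm F},\\
x_{\rm F},&T-t_{\rm F}\le t\le T,
\end{cases}
\end{align}
where $-D/2\le x_{\rm I}\le x_{\rm F}\le D/2$, $t_{\rm I},t_{\rm F}\ge0$, and $t_{\rm I}+(x_{\rm F}-x_{\rm I})/V+t_{\rm F}=T$. Any of the three phases may have zero length.

\section{Capacity Characterization via a Sliding Window}
By Lemma \ref{lem:basic}, condition \eqref{eq:bound} is necessary for a given trajectory to achieve $\rr$. The next proposition shows that it is sufficient for some HFH trajectory to do so.

\begin{proposition}\label{prop:window}
Let $\{x(t)\}$ be a feasible trajectory in $[-D/2,D/2]$, and let $\rr\succ\mathbf 0$ satisfy \eqref{eq:bound}. Then $\rr$ is achieved by an HFH trajectory with a feasible power allocation.
\end{proposition}
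\begin{proof}
See Appendix A.
\end{proof}

The idea is as follows. If the UAV could jump between the locations visited by $\{x(t)\}$, its best rate-pair in the direction of $\rr$ would be obtained by time-sharing two of them, $x_A$ and $x_B$. Both maximize one weighted sum rate $\phi_{\mmu}$, and we regard the shortfall from this maximum as a loss. The given trajectory has to travel between $x_A$ and $x_B$, so it loses at least as much as one maximum-speed flight between them.

Now let the UAV hover at $x_A$ throughout the infinite past, make that flight, and hover at $x_B$ forever after. Every window of length $T$ in this schedule is an HFH trajectory, and none loses more than the flight does. As the window slides, its average rate-pair crosses the ray through $\rr$, and the loss comparison places the crossing at or beyond $\rr$.

Applying Proposition \ref{prop:window} to a limit of feasible trajectories gives the main theorem.

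\begin{theorem}\label{thm:main}
For all $V>0$ and $T>0$, the region $\C(V,T,\bar P)$ is compact, and each of its points is achieved by an HFH trajectory. In particular, for every rate profile, problem (P1) has an optimal solution whose trajectory is of the form \eqref{eq:HFH}.
\end{theorem}
\begin{proof}
See Appendix B.
\end{proof}

The last assertion is \cite[Theorem 2]{WXZ}.

\begin{remark}
Lemma \ref{lem:basic} and Proposition \ref{prop:window} use only that $h_1$ and $h_2$ are positive and continuous. Appendix B uses in addition that $h_k(x)$ does not increase with $|x-x_k|$. Theorem \ref{thm:main} therefore holds for all gains with these properties. This covers different path loss exponents for the two GUs, as well as unequal noise powers, a case left for future work in \cite{WXZ}.
\end{remark}

\section{Achievable Rate Region under TDMA}
Under TDMA, measurable indicators $\pi_k(t)\in\{0,1\}$ with $\pi_1(t)+\pi_2(t)\le1$ select the GU being served. With $R_k(x)=\log_2(1+\bar Ph_k(x))$, the achievable rate-pairs are those satisfying
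\begin{align}\label{eq:TDMA}
0\le r_k\le\frac1T\int_0^T\pi_k(t)R_k(x(t))\dd t,\qquad k\in\{1,2\}.
\end{align}
Let $\Pi(y)=\min\{D/2,\max\{-D/2,y\}\}$ denote the projection onto the segment between the GUs. The same construction gives the structure found in \cite[Proposition 4]{WXZ}.

\begin{proposition}\label{prop:TDMA}
The TDMA rate region is compact, and each of its points is achieved by a trajectory $x(t)=\Pi(x_0+Vt)$ with $x_0\in\mathbb R$, i.e., by an HFH trajectory that hovers only above the GUs.
\end{proposition}
\begin{proof}
See Appendix C.
\end{proof}

\section{Concluding Remarks}
We have derived the optimality of HFH trajectories for the two-user BC from a supporting line, a sliding window, and one comparison of losses. The proof shows that the HFH structure comes from having two averaged objectives and one spatial dimension, rather than from the free-space path loss formula. Two extensions lie outside its reach.
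\begin{itemize}
\item With three or more GUs, the supporting hyperplane may select more than two locations, and a single window position can no longer match all the rate ratios.
\item An average power constraint adds a third averaged quantity, which the sliding window does not control.
\end{itemize}

\appendices
\section*{Appendix A: Proof of Proposition \ref{prop:window}}

\emph{Step 1: Two hovering locations.} Let $\mathcal I=\{x(t):t\in\T\}$, which is a compact interval, and let
\begin{align*}
\mathcal S=\bigcup_{y\in\mathcal I}\C_f(y),\qquad\mathcal K=\mathrm{Conv}(\mathcal S).
\end{align*}
Both sets are compact, since $a,b,c$ are continuous on $\mathcal I\times[0,\bar P]$. Taking $p=\bar P/2$ shows that $\epsilon\rr$ is an interior point of $\mathcal K$ for small $\epsilon>0$. Let $\lambda>\epsilon$ be the largest number with $\lambda\rr\in\mathcal K$. A convex set has a supporting line at each boundary point, so there is $\mmu\ne\mathbf 0$ with
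\begin{align}\label{eq:support}
\mmu\cdot\qq\le M\triangleq\lambda\,\mmu\cdot\rr,\qquad\forall\,\qq\in\mathcal K.
\end{align}
The inequality is strict at the interior point $\epsilon\rr$, which gives $\mmu\cdot\rr>0$. By \eqref{eq:support}, the continuous \emph{loss} $g(y)=M-\phi_{\mmu}(y)$ is nonnegative on $\mathcal I$.

Write $\lambda\rr$ as a convex combination, with positive weights, of finitely many points of $\mathcal S$. By \eqref{eq:support}, they all lie on the line $\mmu\cdot\qq=M$, so $\lambda\rr$ lies between the two outermost ones. Call these $\qq_A\in\C_f(x_A)$ and $\qq_B\in\C_f(x_B)$, where $x_A,x_B\in\mathcal I$ and the labels are chosen so that $x_A\le x_B$. The two points, or the two locations, may coincide.

\emph{Step 2: The sliding window.} Let $L=(x_B-x_A)/V$. For all $t\in\mathbb R$, define a position $\hat x(t)$ and a rate-pair $\rrho(t)\in\C_f(\hat x(t))$ as follows.
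\begin{itemize}
\item For $t<0$, let $\hat x(t)=x_A$ and $\rrho(t)=\qq_A$.
\item For $0\le t\le L$, let $\hat x(t)=x_A+Vt$ and choose $\rrho(t)$ with $\mmu\cdot\rrho(t)=\phi_{\mmu}(\hat x(t))$.
\item For $t>L$, let $\hat x(t)=x_B$ and $\rrho(t)=\qq_B$.
\end{itemize}
By part 1) of Lemma \ref{lem:basic}, $\rrho(t)$ and a power split supporting it can be taken measurable. For each $s\in[-T,L]$, the window $\{\hat x(s+t),\,t\in\T\}$ is an HFH trajectory, with $x_{\rm I}=\hat x(s)$, $x_{\rm F}=\hat x(s+T)$, $t_{\rm I}=\max\{-s,0\}$, and $t_{\rm F}=\max\{s+T-L,0\}$. By part 2) of the lemma, it achieves
\begin{align*}
\bar{\rrho}(s)=\frac1T\int_s^{s+T}\rrho(t)\dd t.
\end{align*}
Since $\rrho$ is bounded, $\bar{\rrho}(s)$ moves continuously from $\bar{\rrho}(-T)=\qq_A$ to $\bar{\rrho}(L)=\qq_B$. The linear function $\ell(\qq)=r_2q_1-r_1q_2$ vanishes at $\lambda\rr$, which lies between $\qq_A$ and $\qq_B$, so $\ell(\qq_A)\ell(\qq_B)\le0$. By the intermediate value theorem, $\ell(\bar{\rrho}(s))=0$ for some $s\in[-T,L]$. That is, $\bar{\rrho}(s)=\kappa\rr$ for some real $\kappa$.

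\emph{Step 3: Comparison of losses.} Choose $t_A,t_B\in\T$ with $x(t_A)=x_A$ and $x(t_B)=x_B$. Whichever comes first, the substitution $y=x(t)$, valid for Lipschitz $x$ and continuous $g$, gives
\begin{align}\label{eq:crossing}
\int_{x_A}^{x_B}g(y)\dd y=\int_{t_A}^{t_B}g(x(t))\,\dot x(t)\dd t\le V\int_0^Tg(x(t))\dd t,
\end{align}
because $g\ge0$ on $\mathcal I$ and $|\dot x|\le V$. Therefore
\begin{align*}
T(M-\kappa\,\mmu\cdot\rr)&=\int_s^{s+T}\big(M-\mmu\cdot\rrho(t)\big)\dd t
\overset{(a)}{\le}\frac1V\int_{x_A}^{x_B}g(y)\dd y\\
&\overset{(b)}{\le}\int_0^Tg(x(t))\dd t
\overset{(c)}{\le}T(M-\mmu\cdot\rr).
\end{align*}
Here $(a)$ holds because $M-\mmu\cdot\rrho(t)$ equals $g(x_A+Vt)\ge0$ on $[0,L]$ and vanishes elsewhere, $(b)$ is \eqref{eq:crossing}, and $(c)$ is \eqref{eq:bound}. Since $\mmu\cdot\rr>0$, we obtain $\kappa\ge1$. The window thus achieves $\kappa\rr\succeq\rr$, and by \eqref{eq:region} it achieves $\rr$. \qed

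\section*{Appendix B: Proof of Theorem \ref{thm:main}}
Let $\rr$ lie in the closure of $\C(V,T,\bar P)$. We show that an HFH trajectory achieves $\rr$. Both components of $\rr$ are at most $\log_2(1+\bar P\beta_0/H^2)$. If one of them is zero, it suffices to hover above the other GU and give it all the power.

Otherwise $\rr\succ\mathbf 0$. Choose feasible $(\Q_n,\pow_n)$ and $\rr_n\in\C(\Q_n,\pow_n)$ with $\rr_n\to\rr$. Projecting a trajectory onto $[-D/2,D/2]$ keeps it $V$-Lipschitz and decreases neither gain in \eqref{eq:gain}, so we may assume that every $\Q_n$ stays in this segment. By the Arzel\`a--Ascoli theorem, a uniformly bounded sequence of $V$-Lipschitz functions on $\T$ has a subsequence converging uniformly to a $V$-Lipschitz function, say $x(t)$. By Lemma \ref{lem:basic}, each pair $(\Q_n,\rr_n)$ satisfies \eqref{eq:bound} and each $\phi_{\mmu}$ is continuous. Hence $\{x(t)\}$ and $\rr$ satisfy \eqref{eq:bound}, and Proposition \ref{prop:window} applies.

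It follows that $\C(V,T,\bar P)$ is closed and bounded, and that all its points are achieved by HFH trajectories. Problem (P1) maximizes the continuous function $\min_{k:\,\alpha_k>0}r_k/\alpha_k$ over this set, so its optimum is attained by an HFH trajectory. \qed

\section*{Appendix C: Proof of Proposition \ref{prop:TDMA}}
Replace $\C_f(x)$ by $\{(0,0),(R_1(x),0),(0,R_2(x))\}$, so that $\phi_{\mmu}=\max\{0,\mu_1R_1,\mu_2R_2\}$. The three properties in Lemma \ref{lem:basic} then follow directly from this formula and \eqref{eq:TDMA}, with the scheduling decision in place of $(p,j)$. Appendices A and B therefore carry over. The case of a zero rate is again settled by hovering above one GU, which is of the stated form with $|x_0|$ large.

In Step 1, we may now take $x_A=\min\mathcal I$ and $x_B=\max\mathcal I$, because $\mathcal K$ is the triangle with vertices $\mathbf 0$, $\qq_A=(R_1(x_A),0)$, and $\qq_B=(0,R_2(x_B))$. The schedule of Step 2 then serves GU 1 for $t<0$ and GU 2 for $t>L$. Keep the scheduling and the window position $s$, but replace $\hat x(t)$ by $\Pi(x_A+Vt)$. This changes nothing on $[0,L]$, and at other times it does not increase the distance to the GU being served. The window thus still achieves $\rr$, and it has the stated form with $x_0=x_A+Vs$. \qed

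\end{document}
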